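# One local search suffices: a short proof of the 1.6908-approximation for weighted 3-set packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Xu gave a deterministic polynomial-time 1.6908-approximation for weighted 3-set packing. Their algorithm and the later, stronger one of Wang, Yu and Yu both run a local search followed by a repair phase. We show that the theorem needs no repair phase: plain local search on the potential $\sum w^{5/3}$ is enough. The proof uses Hall's theorem, the triangle inequality and concavity, and has no case analysis. With other constants it gives ratio $2^{\log_6 3}+\varepsilon$, where $2^{\log_6 3}<1.53$.

## 1. Introduction

An instance of *weighted 3-set packing* is a family $\mathcal S$ of $n$ sets, each with at most three elements, with positive rational weights $w$. A *packing* is a subfamily of pairwise disjoint sets. We give a short proof of the following theorem.

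**Theorem 1** (Tong and Xu [11]). *There is a deterministic polynomial-time algorithm that, for every instance of weighted 3-set packing, returns a packing $A$ with $w(O)\le 1.6908\,w(A)$, where $O$ is a maximum-weight packing.*

### Previous results

Berman [1] obtained ratio $2+\varepsilon$ by local search on the sum of squared weights. Using larger exchanges, Neuwohner [7] went slightly below $2$, and Thiery and Ward [10] reached $1.786$. Thiery [9] showed that the locality gap of squared-weight search with large exchanges is $\sqrt3$. Recent bounds for $k$-set packing [6, 8] are asymptotic in $k$ and do not give Theorem 1.

We know of two proofs of Theorem 1.

- **Tong and Xu [11]** follow squared-weight search with a repair phase, which approximates an auxiliary 9-set packing instance. Their analysis uses high-girth lifts, the layered tree decomposition from Thiery's thesis, and certified numerical checks.
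- **Wang, Yu and Yu [12]** obtain $3/2+\varepsilon$, the best ratio known, and theirs is the simpler of the two proofs. They follow local search on $\sum w^{12/7}$ with a greedy repair phase. Their analysis unfolds the instance into computation trees and then proves a "mixed charging inequality". That inequality involves owners, discounts, credits and deletion reserves, and is verified by a case analysis completed in an appendix.

### What is new

1. **The algorithm has one phase.** We prove that a local optimum for $\sum w^{5/3}$ is already good enough. There is no repair procedure to analyze and no residual gain to track.
2. **Hall's theorem replaces trees and lifts.** We assign two numbers to each element: the minimum $m$ and maximum $M$ of its coordinate over a polytope, which is nonempty by Hall's theorem. The two inequalities we need follow directly from this definition. Cycles require no attention.
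3. **One inequality replaces the charging scheme.** The element prices $y=(2m+M)/3$ bound the potential of every optimal set by $y_1+2y_2+3y_3$. One use of the triangle inequality turns this into a bound on weight.

We do not improve or reprove the ratio $3/2+\varepsilon$. The contribution is the simpler proof of Theorem 1. As a by-product, it determines the best locality gap attainable with a power potential (Section 4).

Several ingredients have precedents. Power potentials are due to Berman [1] and Berman and Krysta [2]. Wang, Yu and Yu [12] already use a rounded power below $2$, exchanges of size $4^T-1$, and averaging over depths. Our inequalities (1) and (2) are close relatives of their budget and demand constraints, though obtained differently. We use no result from these papers.

The only outside result needed for Theorem 1 is the classical supply–demand form of Hall's theorem.

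**Hall's theorem** [4, 5]. *In a finite bipartite graph, give the vertices on one side nonnegative demands and those on the other side nonnegative supplies. Suppose that every set of demand vertices has total demand at most the total supply of its neighbors. Then all demands can be met by shipping nonnegative amounts along edges without exceeding any supply.*

Theorem 1 needs only integer supplies and demands. In that case this is the marriage theorem, applied after replacing each vertex by the corresponding number of copies.

## 2. The algorithm

Assume $n\ge1$. Pad each set with new private elements so that it has exactly three elements. This does not change which subfamilies are packings. Let $U$ be the resulting ground set. We extend functions additively: $f(X)=\sum_{S\in X}f(S)$ for a function $f$ on sets, and $z(S)=\sum_{e\in S}z(e)$ for a function $z$ on elements.

For packings $A$ and $X$, let $N_A(X)$ be the family of sets of $A$ that intersect some set of $X$. In particular, $A\cap X\subseteq N_A(X)$. Given $f:\mathcal S\to\mathbb R_{\ge0}$, call $A$ *$s$-locally optimal for $f$* if
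$$f(X)\le f(N_A(X))\qquad\text{for every packing }X\text{ with }|X|\le s .$$
If $X$ violates this inequality, then $(A\setminus N_A(X))\cup X$ is a packing with a larger value of $f$.

**Algorithm.**

1. Scale the weights so that the largest is $100n$, and put $f(S)=\lfloor w(S)^{5/3}\rfloor$.
2. Start with $A=\varnothing$. While some packing $X$ with $|X|\le 4^8-1$ has $f(X)>f(N_A(X))$, replace $A$ by $(A\setminus N_A(X))\cup X$.
3. Return $A$.

The analysis rests on the following bound, proved in Section 3.

**Theorem 2.** *Let $q>0$ satisfy $3^q\le2$ and $6^q\le3$, and let $T\ge1$ be an integer. If a packing $A$ is $(4^T-1)$-locally optimal for $f:\mathcal S\to\mathbb R_{\ge0}$, then every packing $O$ satisfies*
$$\sum_{o\in O}f(o)^q\;\le\;3^{1-q}\Bigl(1+\frac1T\Bigr)^{q}\sum_{a\in A}f(a)^q .$$

**Proof of Theorem 1 from Theorem 2.** The value $f(S)$ is the largest integer $j$ with $j^3\le w(S)^5$. It is at most $(100n)^2$ and can be found exactly by binary search. Each exchange increases the integer $f(A)$, so there are at most $10^4n^3$ exchanges. Each is found by enumerating subfamilies of constant size. Thus the algorithm is deterministic and runs in polynomial time.

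Apply Theorem 2 with $T=8$ and $q=3/5$. This $q$ is allowed because $3^3\le2^5$ and $6^3\le3^5$. The resulting factor $3^{2/5}(9/8)^{3/5}$ is less than $5/3$, since its fifth power is $6561/512<3125/243$.

For every set $S$ we have
$$f(S)^{3/5}\le w(S)\le (f(S)+1)^{3/5}\le f(S)^{3/5}+1 .$$
An optimal packing $O$ has $|O|\le n$ and $w(O)\ge100n$. Therefore
$$0.99\,w(O)\le w(O)-n\le\sum_{o\in O}f(o)^{3/5}\le\frac53\sum_{a\in A}f(a)^{3/5}\le\frac53\,w(A).$$
So $w(O)\le\frac{500}{297}\,w(A)$, and $\frac{500}{297}<1.684<1.6908$. ∎

## 3. Proof of Theorem 2

Fix $f$, $T$, $A$ and $O$ as in Theorem 2. We first turn local optimality into prices on the elements.

**Lemma 3.** *There is a function $y:U\to\mathbb R_{\ge0}$, zero on elements not covered by $A$, such that*

- **(a)** *$y(a)\le(1+1/T)\,f(a)$ for every $a\in A$;*
- **(b)** *$f(o)\le y(e_1)+2y(e_2)+3y(e_3)$ for every $o\in O$ and every ordering $e_1,e_2,e_3$ of its elements.*

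**Proof.** For this proof only, add to $A$ a singleton $\{e\}$ with $f(\{e\})=0$ for each uncovered element $e$. Then $A$ partitions $U$, and no value $f(N_A(X))$ changes.

*Allocations.* An *allocation* is a function $z:U\to\mathbb R_{\ge0}$ with $z(a)=f(a)$ for all $a\in A$. It *pays for* $X\subseteq O$ if $z(o)\ge f(o)$ for all $o\in X$.

Let $G$ be the bipartite graph with sides $A$ and $O$ in which intersecting sets are adjacent. A set belonging to both packings appears once on each side.

Every $X\subseteq O$ with $|X|\le4^T-1$ is paid for by some allocation. Indeed, give each $o\in X$ demand $f(o)$ and each $a\in A$ supply $f(a)$. Local optimality, applied to the subfamilies of $X$, is exactly Hall's condition in $G$. Put the amount shipped from $a$ to $o$ on an element of $a\cap o$, and put the unused supply of $a$ on any element of $a$.

*Ranges.* For $a\in A$ and $t=0,\dots,T$, let $X_t(a)$ consist of the vertices on the side $O$ within distance $2t$ of $a$ in $G$. Since $G$ has maximum degree at most three, at most $3\cdot4^i$ of them are at distance $2i+1$. Hence $|X_t(a)|\le4^t-1$.

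It follows that the set $Z_t(a)$ of allocations paying for $X_t(a)$ is nonempty. It is also compact. For $e\in a$, define
$$m_t(e)=\min_{z\in Z_t(a)}z(e),\qquad M_t(e)=\max_{z\in Z_t(a)}z(e).$$

Let $a=\{e_1,e_2,e_3\}\in A$, with its elements in any order. Take $z\in Z_t(a)$ maximizing $z(e_1)$. Then
$$M_t(e_1)+m_t(e_2)+m_t(e_3)\le z(a)=f(a).\tag{1}$$

Now let $o=\{e_1,e_2,e_3\}\in O$, again in any order, and let $t<T$. Write $a_i$ for the set of $A$ containing $e_i$; these sets need not be distinct. Take $z\in Z_{t+1}(a_1)$ minimizing $z(e_1)$. We have $z(o)\ge f(o)$, because $o\in X_{t+1}(a_1)$. Each $a_i$ is within distance two of $a_1$, so $X_t(a_i)\subseteq X_{t+1}(a_1)$, and hence $z\in Z_t(a_i)$. Thus
$$m_{t+1}(e_1)+M_t(e_2)+M_t(e_3)\ge z(o)\ge f(o).\tag{2}$$

*Prices.* Put
$$m=\frac1T\sum_{t=0}^{T}m_t,\qquad M=\frac1T\sum_{t=0}^{T}M_t,\qquad y=\frac{2m+M}{3}.$$
Every allocation vanishes on the added singletons, so $y$ does too. Summing (1) over the three choices of $e_1$ and over $t=0,\dots,T$ gives $3T\,y(a)\le3(T+1)f(a)$, which is (a).

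Summing (2) over $t=0,\dots,T-1$, and using that all $m_t$ and $M_t$ are nonnegative, gives
$$f(o)\le m(e_1)+M(e_2)+M(e_3).$$
The same holds with $e_1$ and $e_2$ interchanged. Combining the two inequalities with weights $\frac23$ and $\frac13$ yields
$$f(o)\le\frac{2m(e_1)+M(e_1)}3+\frac{m(e_2)+2M(e_2)}3+M(e_3)\le y(e_1)+2y(e_2)+3y(e_3),$$
where the last step holds term by term because $m\ge0$. This is (b). ∎

**Proof of Theorem 2.** Take $y$ from Lemma 3 and put $u(e)=y(e)^q$. Since $0<q<1$, the formula
$$\|x\|=\bigl(|x_1|^{1/q}+2|x_2|^{1/q}+3|x_3|^{1/q}\bigr)^{q}$$
defines a norm on $\mathbb R^3$, namely a weighted $\ell_{1/q}$ norm.

Let $o\in O$. Order its elements so that the values $u_i=u(e_i)$ satisfy $u_1\ge u_2\ge u_3$. By (b) and the triangle inequality,
$$
\begin{aligned}
f(o)^q&\le\|(u_1,u_2,u_3)\|\\
&\le(u_1-u_2)\,\|(1,0,0)\|+(u_2-u_3)\,\|(1,1,0)\|+u_3\,\|(1,1,1)\|\\
&=(u_1-u_2)+3^q(u_2-u_3)+6^q u_3\\
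&\le(u_1-u_2)+2(u_2-u_3)+3u_3\;=\;u(o).
\end{aligned}
$$

For $a\in A$, concavity of $x\mapsto x^q$ and (a) give
$$u(a)\le3\Bigl(\frac{y(a)}3\Bigr)^q\le3^{1-q}\Bigl(1+\frac1T\Bigr)^q f(a)^q .$$

The sets of $O$ are disjoint, and $u$ vanishes on elements not covered by $A$. Hence $\sum_{o\in O}u(o)\le\sum_{a\in A}u(a)$, and the theorem follows. ∎

This completes the proof of Theorem 1.

## 4. Other exponents and tightness

Nothing in this section is needed for Theorem 1. Put
$$q^*=\log_6 3=0.6131\ldots,\qquad \rho^*=3^{1-q^*}=2^{q^*}=1.5295\ldots.$$
Since $3^8<6^5$ and $3^5<2^8$, we have $q^*<5/8<\log_3 2$. So Theorem 2 applies to every $q\in(0,q^*]$. For example, $q=1/2$ and $f=w^2$ give the factor $\sqrt{3(1+1/T)}$, which recovers Thiery's bound of $\sqrt3$ in the limit.

**Corollary 4.** *For every fixed $\varepsilon>0$, the algorithm of Section 2, with different constants, is a deterministic polynomial-time $(\rho^*+\varepsilon)$-approximation.*

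**Proof.** Fix a rational $q\in[1/2,q^*]$ and integers $T,K\ge2$. Scale the largest weight to $Kn$, put $f=\lfloor w^{1/q}\rfloor$, and allow exchanges of size $4^T-1$. The argument of Section 2 gives polynomial running time and ratio
$$\frac K{K-1}\,3^{1-q}\Bigl(1+\frac1T\Bigr)^q.$$
This tends to $\rho^*$ as $q\to q^*$ and $T,K\to\infty$. ∎

Two standard examples, the claw (see [9, 11, 12]) and a cubic graph of large girth, show that these bounds are tight.

**Proposition 5.** *For every $q>0$ and $s\ge1$, there is an instance with positive real weights $w$ and packings $A$ and $O$ such that $A$ is $s$-locally optimal for $f=w^{1/q}$ and*
$$w(O)/w(A)=\max\{3^{1-q},2^q\}\ge\rho^*.$$

**Proof.** For the ratio $3^{1-q}$, let $A$ consist of one triple with $f=3$. Let $O$ consist of three disjoint triples that meet it, each with $f=1$, and let $\mathcal S=A\cup O$. Then $A$ maximizes $f$, and $w(O)/w(A)=3/3^q$.

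For the ratio $2^q$, take a cubic bipartite graph of girth greater than $2s$. Such a graph exists: there are finite cubic graphs of arbitrarily large girth [3], and we may pass to the bipartite double cover. Regard each vertex as the triple of its incident edges. Let $A$ be one side, with $f=1$, and let $O$ be the other, with $f=2$. The sides have equal size, so $w(O)/w(A)=2^q$.

If $X\subseteq O$ and $|X|\le s$, then $X\cup N_A(X)$ spans a forest with $3|X|$ edges. So $|N_A(X)|\ge2|X|$, that is, $f(X)\le f(N_A(X))$. In a general packing $X$, each member of $X\cap A$ adds the same amount to both sides of this inequality. Hence $A$ is $s$-locally optimal.

Finally, $3^{1-q}$ decreases in $q$ and $2^q$ increases, and both equal $\rho^*$ at $q=q^*$. ∎

Thus, for every exponent $p\ge\log_3 6$, the locality gap of local search on $\sum w^p$ tends to exactly $3^{1-1/p}$ as the exchange size grows. The smallest such limit over all positive exponents is $\rho^*$, attained at $p=\log_3 6$.
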